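# Shrinkability is necessary and sufficient for relative left properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hackney, Robertson and Yau proved that generalized props over a shrinkable pasting scheme are relatively left proper, under a compatibility hypothesis on the base category. They asked whether the same holds for properads and PROPs. We prove the converse of their theorem and answer the question negatively, already over $\mathbb Q$. We also remove the compatibility hypothesis in every entry but one. In that entry we replace it by a condition that holds for simplicial sets and for simplicial modules over any commutative ring. Finally, we determine all connected unital pasting schemes whose simplicial props are left proper.

## 1. Introduction

Throughout, $\mathcal G$ is a connected unital pasting scheme on a fixed set of colours [HRY17, Def. 2.12], and *prop* means $\mathcal G$-prop. The base $\mathcal M$ is a cofibrantly generated symmetric monoidal model category. We assume that its unit $\mathbb 1$ and the domains of its generating cofibrations are cofibrant.

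A prop is *$\Sigma$-cofibrant* if its underlying equivariant object is projectively cofibrant. Props in $\mathcal M$ are *relatively left proper* if every pushout, along a cofibration, of a weak equivalence between $\Sigma$-cofibrant props is a weak equivalence.

For an internal edge $e$ of a graph $G$, let $G_e$ be the graph formed by the end vertices of $e$, with $e$ as its only internal edge. Let $G/e$ be the result of shrinking $e$. Thus $G$ is obtained by substituting $G_e$ into $G/e$. We call $\mathcal G$ **shrinkable** if $G/e$ and $G_e$ lie in $\mathcal G$ whenever $G$ does.

The definition in [HRY17] mentions only $G/e$. The condition on $G_e$ is used tacitly there, to compose along collapsed subgraphs. It holds in all their examples and cannot be omitted (Remark 5.3).

### Previous results

- Hackney, Robertson and Yau [HRY17, Thm. 4.15] prove relative left properness for shrinkable $\mathcal G$ when $(\mathcal M,\mathcal G)$ is *compatible*. This requires all objects of $\mathcal M$ to be cofibrant, and certain tensor products to be projectively cofibrant for the automorphism groups of graphs. It holds for chain complexes over a field of characteristic zero. It fails for wheeled properads in simplicial sets [HRY17, §6]. Their introduction asks about properads and PROPs.
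- For operads they allow more base categories, including simplicial sets [HRY16]. That paper also records Dwyer's example showing that simplicial operads are not left proper. Non-symmetric operads are treated by Muro [Mu].
- Batanin and Berger [BB] prove (relative) left properness for tame polynomial monads, and Batanin, De Leger and White [BDW] extend this to quasi-tame ones. The monads for general dioperads, wheeled operads, wheeled properads, properads and PROPs are not tame [BB].
- Carmona [Ca, §4.3] uses enveloping operads to treat algebras over cofibrant operads and some further classes.

The general theorems above give sufficient conditions. I know of no earlier converse, and no earlier answer for properads or PROPs.

### New results

A graph is *closed* if it has no legs. We write $o=(\varnothing;\varnothing)$ for its profile. A *tree* is a simply connected graph.

Say that $\mathcal M$ satisfies **(H)** if it has a class $\mathcal H$ of maps, closed under pushout and transfinite composition, with the following properties.

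- **(H1)** A natural weak equivalence between spans $W\leftarrow X\to Y$ whose right legs lie in $\mathcal H$ induces a weak equivalence on colimits. So does a natural weak equivalence between continuous well-ordered chains of maps in $\mathcal H$.
- **(H2)** For $k\ge1$, $W\in\mathcal M^{\Sigma_k}$ and a cofibration $i$, the map $W\otimes_{\Sigma_k}i^{\square k}$ lies in $\mathcal H$. It is a weak equivalence if $i$ is.

Here $i^{\square k}$ is the iterated pushout product. Condition (H) holds, with $\mathcal H$ the h-cofibrations of [BB, §1], whenever $\mathcal M$ is symmetric h-monoidal and its weak equivalences are closed under colimits of chains. By Pavlov and Scholbach [PS], this covers simplicial sets, simplicial modules over any commutative ring, and chain complexes over any commutative $\mathbb Q$-algebra.

**Theorem A.** *Let $\mathcal G$ be shrinkable. Let $f$ be a weak equivalence between $\Sigma$-cofibrant props in $\mathcal M$, and let $f'$ be its pushout along a cofibration. Then $f'(r)$ is a weak equivalence for every profile $r\ne o$. The same holds for $r=o$ under any one of these conditions:*

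1. *every closed graph in $\mathcal G$ is a tree;*
2. *$\mathcal M$ satisfies (H);*
3. *$(\mathcal M,\mathcal G)$ is compatible.*

Case 3 is the theorem of [HRY17]. By case 1, operads and dioperads are relatively left proper in every $\mathcal M$. By case 2, so are wheeled operads and wheeled properads in simplicial sets and in simplicial modules.

**Theorem B.** *Suppose $\mathcal G$ is not shrinkable. Then props in $\mathcal M$ are not relatively left proper in either of these cases:*

1. *$\mathcal M$ is pointed and the suspension of $\mathbb 1$ is not weakly contractible;*
2. *the map $S^1\otimes^{\mathbb L}\mathbb 1\to\mathbb 1$ from the unpointed circle is not a weak equivalence, and $\mathcal G$ either consists of trees or is the scheme for properads.*

Over a field of characteristic zero every dg prop is $\Sigma$-cofibrant [HRY17, Ex. 4.10]. So Theorems A and B give a classification.

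**Corollary 1.** *Let $\Bbbk$ be a field of characteristic zero and $R$ a nonzero commutative ring. The following are equivalent.*

1. *$\mathcal G$ is shrinkable.*
2. *Dg props over $\Bbbk$ are left proper.*
3. *Props in simplicial $R$-modules are relatively left proper.*
4. *Props are relatively left proper in every $\mathcal M$ satisfying (H).*

**Corollary 2.** *Dg properads and dg PROPs over a field of characteristic zero are not relatively left proper. Neither are simplicial properads.*

In simplicial sets we can drop cofibrancy altogether. Call a map $f$ of simplicial props a *genuine equivalence* if $f(s)^\Lambda$ is a weak equivalence for every profile $s$ and every subgroup $\Lambda\le\operatorname{Aut}(s)$. A *symmetry* of a graph is an automorphism of the coloured directed graph that need not preserve listings. Call $\mathcal G$ *rigid* if no graph in $\mathcal G$ has a nontrivial symmetry fixing all legs and at least one vertex.

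**Theorem C.** *Let $\mathcal M$ be simplicial sets.*

1. *$\mathcal G$ is shrinkable if and only if every pushout of a genuine equivalence along a cofibration is a weak equivalence.*
2. *Props are left proper if and only if $\mathcal G$ is shrinkable and rigid.*

The induction in [HRY17] needs cell attachments to preserve $\Sigma$-cofibrancy, which fails in general. For example, in the free simplicial wheeled properad on a binary operation, the wheel made of two copies of the generator is fixed by exchanging its two legs. We show instead that the enveloping operad of a $\Sigma$-cofibrant prop is, as a symmetric sequence, a retract of that of a cofibrant prop.

I do not know whether Theorem A holds at $r=o$ with no extra hypothesis.

## 2. Conventions and standard facts

### Graphs

We follow [HRY17, YJ]. Graphs are connected, directed and coloured. They carry listings of their legs and of the flags at each vertex. "Internal edge" always means ordinary internal edge. The profiles of graphs in $\mathcal G$ and of their vertices lie in a groupoid $S$.

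The class $\mathcal G$ is closed under relisting and substitution. It contains the exceptional edges, the corollas with profile in $S$, and their input and output extensions. It is therefore closed under two further operations:

- *erasing* a vertex of profile $(c;c)$, by substituting an exceptional edge;
- *subdividing* an internal edge or leg, by substituting an extended corolla and erasing the unwanted vertices.

**Lemma 2.1.** *A nontrivial symmetry that fixes a vertex fixes some vertex at which it moves a flag. A symmetry that preserves the vertex listings is trivial if it fixes a leg or if the graph is a tree.*

*Proof.* If a symmetry fixes all flags at each fixed vertex, then the neighbours of fixed vertices are fixed. Connectedness gives the first claim. For the second we may assume that there is a vertex, and it suffices to find a fixed one. A fixed leg is attached to a fixed vertex. A symmetry of a tree fixes its central vertex or its central edge, and a fixed directed edge has fixed ends. ∎

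### Props

Let $O(s_1,\dots,s_k;r)$ be the set of listing-preserving isomorphism classes of graphs in $\mathcal G$ of profile $r$, with numbered vertices of profiles $s_1,\dots,s_k$. Props are the algebras over this coloured operad $O$ [YJ, Lemma 14.4].

Let $U$ be the forgetful functor to $\mathcal M^S$, and $F$ its left adjoint. Let $F_s$ be the left adjoint of $A\mapsto A(s)$. Weak equivalences of props are entrywise. A *cofibration* is a retract of a transfinite composite of pushouts of maps $F_s(i)$, with $i$ a generating cofibration. These are the cofibrations of the transferred model structure when it exists. We do not use its existence.

### Enveloping operads

For $\mathbf s=(s_1,\dots,s_k)$, let $\Sigma_{\mathbf s}\le\Sigma_k$ be its stabilizer. Define a category $\mathcal C(\mathbf s;r)$ as follows.

- An object is a graph $G\in\mathcal G$ of profile $r$ with $k$ numbered *distinguished* vertices, of profiles $s_1,\dots,s_k$. The other vertices are *normal*.
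- A morphism $G\to K$ is a presentation $G\cong K(H_w)$, where a graph $H_w\in\mathcal G$ is substituted into each normal vertex $w$ of $K$.

A prop $A$ defines a functor $G\mapsto A[G]=\bigotimes_{w\text{ normal}}A(w)$ on this category. The usual coequalizer defining the enveloping operad of $A$ reads
$$O_A(\mathbf s;r)=\operatorname*{colim}_{G\in\mathcal C(\mathbf s;r)}A[G].$$
The group $\Sigma_{\mathbf s}$ acts by renumbering. We use the following standard facts. For (E1)–(E3) see [WY, §§4.3, 5.3], which builds on work of Elmendorf–Mandell and Harper.

**(E1)** We have $O_A(\varnothing;r)=A(r)$. The functor $A\mapsto O_A$ preserves filtered colimits. For the initial prop, $O_A(\mathbf s;r)=\coprod_{O(\mathbf s;r)}\mathbb 1$.

**(E2)** Let $A'$ be the pushout of $F_sX\to A$ along $F_s(i)$, where $i\colon X\to Y$. Then $O_A(\mathbf t;r)\to O_{A'}(\mathbf t;r)$ is the composite of a sequence in $\mathcal M^{\Sigma_{\mathbf t}}$ whose $k$-th map is a pushout of
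$$O_A(s^k,\mathbf t;r)\otimes_{\Sigma_k}i^{\square k}.$$
Here $s^k$ denotes $k$ copies of $s$. This description is natural in $A$ under $F_sX$.

**(E3)** Naturally in $A$,
$$\Big(A\sqcup\coprod_{j=1}^mF_{s_j}\mathbb 1\Big)(r)\cong\coprod_{n_1,\dots,n_m\ge0}O_A(s_1^{n_1},\dots,s_m^{n_m};r)\big/(\Sigma_{n_1}\times\dots\times\Sigma_{n_m}).$$

**(E4)** Let $\Gamma,\Lambda$ be finite groups and let $W$ be cofibrant in $\mathcal M^{\Gamma\times\Lambda}$. If a $\Gamma$-map $j$ is an (acyclic) cofibration in $\mathcal M$, then $W\otimes_\Gamma j$ is an (acyclic) cofibration in $\mathcal M^\Lambda$. This follows from [BM, Lemma 2.5.2], since taking coinvariants is left Quillen.

## 3. The retraction

In this section $\mathcal G$ is shrinkable. Let $k\ge1$. Following [HRY17], call $G\in\mathcal C(\mathbf s;r)$ *reduced* if every leg is attached to a normal vertex and every internal edge joins a normal vertex to a distinguished one. Let $\mathcal R(\mathbf s;r)$ be the groupoid of reduced graphs and *relistings*, meaning morphisms in which every $H_w$ is a permuted corolla.

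**Lemma 3.1.** *There is a functor $E$ from $\mathcal M^S$ to coloured symmetric sequences such that $O_A\cong E(UA)$, naturally in $A$.*

*Proof.* We show that $\mathcal R(\mathbf s;r)\to\mathcal C(\mathbf s;r)$ is final. Let $G\in\mathcal C(\mathbf s;r)$.

Subdivide, by a normal vertex, each leg or internal edge of $G$ that has no normal end. Substituting exceptional edges gives a morphism from $G$ to the resulting graph $G^+$. If an internal edge $e$ of $G^+$ has both ends normal, shrinkability gives a morphism $G^+\to G^+/e$. Repeating this, we reach a reduced graph.

Now let $G\cong K(H_w)$ be any morphism to a reduced graph. Cut the distinguished vertices out of $G$, keeping their incident edges as legs. An edge or leg with no normal end then becomes an exceptional edge. Since $K$ is reduced and each $H_w$ is connected, the $H_w$ are exactly the components of the result. So the morphism is determined by $G$, up to the listings of the legs of the $H_w$. Any two such morphisms therefore differ by a relisting. This proves finality.

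The restriction of $A[-]$ to $\mathcal R(\mathbf s;r)$ involves only $UA$. Put
$$E(V)(\mathbf s;r)=\operatorname*{colim}_{G\in\mathcal R(\mathbf s;r)}V[G],\qquad E(V)(\varnothing;r)=V(r).$$
All these constructions commute with renumbering. ∎

**Corollary 3.2.** *For every map $f$ of props, $O_f$ is a retract of $O_{FUf}$ as a map of symmetric sequences.*

*Proof.* Apply $E$ to the natural retraction $UA\to UFUA\to UA$. ∎

We also record an explicit formula. An automorphism in $\mathcal R(\mathbf s;r)$ fixes all legs and all flags at distinguished vertices, so it is trivial. Hence, for any subgroup $\Sigma\le\Sigma_{\mathbf s}$, there is a $\Sigma$-equivariant isomorphism
$$O_A(\mathbf s;r)\cong\coprod_G\Sigma\cdot_{\Gamma_G}A[G].\tag{3.1}$$
Here $G$ runs over representatives of the $\Sigma$-orbits of isomorphism classes in $\mathcal R(\mathbf s;r)$, and $\Gamma_G\le\Sigma$ is the stabilizer. It acts faithfully on $G$, by symmetries that fix the legs and preserve the listings of distinguished vertices.

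## 4. Proof of Theorem A

Fix a profile $r$. Call a prop $A$ *$r$-cofibrant* if $O_A(\mathbf s;r)$ is $\Sigma_{\mathbf s}$-cofibrant for all $\mathbf s$. By (E1), (E2) and (E4), if $A$ is $r$-cofibrant and $A\to A'$ is a cofibration, then $A'$ is $r$-cofibrant.

A *test* $\tau$ is a finite list of triples $(s_j,k_j,X_j)$, where $s_j$ is a profile, $k_j\ge1$, and $X_j\in\mathcal M$ is cofibrant. Profiles may repeat. Put
$$\mathbf s_\tau=(s_1^{k_1},s_2^{k_2},\dots),\qquad\Sigma_\tau=\prod_j\Sigma_{k_j},\qquad X_\tau=\bigotimes_jX_j^{\otimes k_j},$$
$$T_\tau(A)=O_A(\mathbf s_\tau;r)\otimes_{\Sigma_\tau}X_\tau.$$
Call $f$ an *$r$-equivalence* if every $T_\tau(f)$ is a weak equivalence. The empty test shows that $f(r)$ is then a weak equivalence.

In the situation of (E2), the map $T_\tau(A)\to T_\tau(A')$ is the composite of a sequence whose $k$-th map is a pushout of
$$W_k^\tau(A)\otimes_{\Sigma_k}i^{\square k},\qquad\text{where }W_k^\tau(A)=O_A(s^k,\mathbf s_\tau;r)\otimes_{\Sigma_\tau}X_\tau.\tag{4.1}$$
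If $A$ is $r$-cofibrant, (E4) shows that $T_\tau(A)$ is cofibrant and $W_k^\tau(A)$ is $\Sigma_k$-cofibrant.

The next two lemmas do not use shrinkability.

**Lemma 4.1.** *Let $f\colon A\to B$ be an $r$-equivalence. Assume either (H), or that $A$ and $B$ are $r$-cofibrant. Then every pushout $f'$ of $f$ along a cofibration is an $r$-equivalence.*

*Proof.* In the first case, "gluing" means (H1), which applies by (H2). In the second case it means the cube lemma and its analogue for chains of cofibrations [Hi, §§15.10, 17.9]. These apply because, by (E4), all objects below are cofibrant and the maps (4.1) are cofibrations.

Suppose first that the cofibration is a pushout of $F_s(i)$, where $i\colon X\to Y$ is a generating cofibration. Then $X$ and $Y$ are cofibrant. The codomain of (4.1) is $T_{\tau,(s,k,Y)}(A)$, so $f$ induces a weak equivalence on it.

We claim that $f$ also induces a weak equivalence on the domain of (4.1). We use induction on $k$, for all $\tau$ at once. The domain of $i^{\square k}$ has the standard filtration [HRY17, Def. 4.4]
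$$X^{\otimes k}=Q_0^k\to Q_1^k\to\dots\to Q_{k-1}^k,$$
whose $q$-th map is a pushout of
$$\Sigma_k\cdot_{\Sigma_{k-q}\times\Sigma_q}\big(X^{\otimes(k-q)}\otimes i^{\square q}\big).$$
Apply $W_k^\tau(A)\otimes_{\Sigma_k}-$. The first term becomes $T_{\tau,(s,k,X)}(A)$, on which $f$ induces a weak equivalence. The $q$-th map becomes a pushout of
$$W_q^{\tau'}(A)\otimes_{\Sigma_q}i^{\square q},\qquad\tau'=\tau,(s,k-q,X).$$
The map $f$ induces a weak equivalence on the codomain of this map, and also on its domain because $q<k$. Gluing proves the claim.

Gluing along the sequence (4.1) now shows that every $T_\tau(f')$ is a weak equivalence. The general case follows by transfinite induction, using (E1) and gluing at limit ordinals, and then by passing to retracts. ∎

**Lemma 4.2.** *Assume either (H), or that the initial prop is $r$-cofibrant. If $g\colon V\to V'$ is a weak equivalence between cofibrant objects of $\mathcal M^S$, then $Fg$ is an $r$-equivalence.*

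*Proof.* The $r$-equivalences satisfy two-out-of-three. By Ken Brown's lemma we may assume that $g$ is an acyclic cofibration. Then $Fg$ is a retract, under $FV$, of a transfinite composite of pushouts of maps $F_s(i)$ with $i$ an acyclic cofibration. So $T_\tau(Fg)$ is a retract of a transfinite composite of pushouts of the corresponding maps (4.1).

Under (H) these maps are weak equivalences in $\mathcal H$. Such maps are closed under pushout and transfinite composition: apply (H1), comparing with a span whose right leg is an identity, or with a constant chain.

In the other case every prop that occurs is cofibrant, hence $r$-cofibrant. The maps (4.1) are then acyclic cofibrations by (E4). ∎

*Proof of Theorem A.* Let $f\colon A\to B$ be as in the statement.

Suppose that $r\ne o$, or that all closed graphs in $\mathcal G$ are trees. By Lemma 2.1, $\Sigma_{\mathbf s}$ acts freely on $O(\mathbf s;r)$. So the initial prop is $r$-cofibrant, and hence so are the cofibrant props $FUA$ and $FUB$. By Lemma 4.2, $FUf$ is an $r$-equivalence. By Corollary 3.2, $f$ is an $r$-equivalence between $r$-cofibrant props. Lemma 4.1 applies.

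Under (H), Lemma 4.2 and Corollary 3.2 show that $f$ is an $r$-equivalence for every $r$. Lemma 4.1 applies again.

Finally, compatibility says that for reduced $G$ and $\Sigma$-cofibrant $A$, the object $A[G]$ is cofibrant for the group of symmetries preserving the set of distinguished vertices. This group contains $\Gamma_G$. By (3.1), $A$ and $B$ are $r$-cofibrant. Each $O_f(\mathbf s;r)$ is a coproduct of tensor products of weak equivalences between cofibrant objects, so it is a weak equivalence. The functor $-\otimes_{\Sigma_\tau}X_\tau$ is left Quillen, so $f$ is an $r$-equivalence. Lemma 4.1 finishes the proof. ∎

## 5. The converse

The idea is easiest to see for dg properads. Consider a graph with two directed paths $u\to t\to v$ and $u\to x\to v$, where $x$ is a freely adjoined generator. We may compose $u$ with $t$, or $t$ with $v$, but not all three. Suppose $ut=d\alpha$ and $tv=0$. Then the graph decorated by $\alpha,v,x$ is a cycle. It dies when we divide out the acyclic ideal generated by $\alpha$ and $ut$. We now build such an example for every non-shrinkable scheme and prove that the class is nonzero.

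### Obstructions

An *obstruction* is a graph $L\in\mathcal C(\mathbf s;r)$ having exactly two internal edges $a,b$ with both ends normal, such that:

- **(O1)** $a$ and $b$ are not loops, they have a common end $t$, and $L_a$, $L/a$, $L_b$, $L/b$ lie in $\mathcal G$;
- **(O2)** there is no morphism $L\cong K(H_w)$ in which both $a$ and $b$ are internal edges of the graphs $H_w$.

**Lemma 5.1.** *If $\mathcal G$ is not shrinkable, it has an obstruction.*

*Proof.* Choose $G\in\mathcal G$ and an internal edge $e\colon u\to v$ such that $G_e$ or $G/e$ is not in $\mathcal G$. We allow $u=v$. Let $L$ be obtained by subdividing every internal edge of $G$. The edge $e$ becomes $a\colon u\to t$ followed by $b\colon t\to v$. Declare $u,t,v$ normal and all other vertices distinguished.

The graphs $L_a$ and $L_b$ are corollas with one subdivided leg. The graphs $L/a$ and $L/b$ are obtained from $L$ by erasing $t$. This gives (O1).

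Suppose a morphism $L\cong K(H_w)$ violates (O2). The graph $H_w$ containing $t$ then has vertices $u,t,v$ and internal edges $a,b$. Erasing $t$ from it gives $G_e\in\mathcal G$. All the other substituted graphs are exceptional edges. Erase the corresponding vertices of $K$, and also the distinguished vertices introduced by subdivision. This gives $G/e\in\mathcal G$, a contradiction. ∎

### Two props

Fix an obstruction $L$. Let $Z$ be either $\mathbb 1$ or, if $\mathcal M$ is pointed, the zero object. In both cases $Z$ is a commutative monoid. Put $N=\mathbb 1\sqcup Z$. Factor the canonical map $\varepsilon\colon N\to Z$ as a cofibration $c$ followed by a weak equivalence, and form the pushout $\Theta$:
$$N\xrightarrow{\ c\ }C\xrightarrow{\ \sim\ }Z,\qquad\Theta=C\sqcup_NZ.$$
For $Z=0$, the object $\Theta$ is the suspension of $\mathbb 1$. For $Z=\mathbb 1$ it is $S^1\otimes^{\mathbb L}\mathbb 1$.

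Each $D\in\{N,C,\Theta,Z\}$ has a base point $Z\to D$ and an augmentation $D\to Z$, whose composite is the identity. Call a map from a tensor product of such objects to $D$ *null* if it is the product of the augmentations followed by the base point.

Define $N\otimes D=D\sqcup(Z\otimes D)\to D$ to be the identity on the first summand and null on the second. This makes $N$ a commutative monoid, the analogue of $\{1,0\}$ under multiplication. The maps $N\to C\to\Theta\to Z$ are $N$-linear.

Put $D_0=N$, $D_1=C$, and $D_n=Z$ for $n\ge2$. For $n\ge n_1+\dots+n_m$ define
$$\mu\colon D_{n_1}\otimes\dots\otimes D_{n_m}\to D_n$$
as follows.

- If $n\ge2$, take the product of the augmentations.
- If $n\le1$, multiply using the $N$-actions. Follow this by $c$ if $n=1$ and all $n_j=0$.

These maps are symmetric and commute with augmentations. They are also closed under composition. For $n\ge2$ this follows from compatibility with augmentations. For $n\le1$ it follows from the module axioms and the linearity of $c$.

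Let $P$ be the free prop in sets on the normal vertices of $L$. Its elements are isomorphism classes of graphs in $\mathcal G$ in which each vertex is labelled by a normal vertex of $L$ of the same profile. Give an internal edge of $p\in P$ weight $1$ if it is a copy of $a$, meaning that its two flags have the same vertex labels and listing positions as those of $a$. Give every other internal edge weight $2$.

The total weight $|p|$ satisfies $|K(p_w)|\ge\sum_w|p_w|$. So the maps $\mu$ define a prop
$$A(s)=\coprod_{p\in P(s)}D_{|p|}.$$
Replacing $C$ by $Z$, and $c$ by $\varepsilon$, defines a second prop $B$. The map $C\to Z$ induces $f\colon A\to B$. Each entry of $f$ is a coproduct of weak equivalences between cofibrant objects, so $f$ is a weak equivalence.

Let $f'$ be the pushout of $f$ along the cofibration
$$A\to A'=A\sqcup F_{s_1}\mathbb 1\sqcup\dots\sqcup F_{s_k}\mathbb 1.$$

**Proposition 5.2.** *If $f'(r)$ is a weak equivalence, then so is $\Theta\to Z$.*

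*Proof.* **Step 1: a map $\rho\colon O_A(\mathbf s;r)\to\Theta$.** For $K\in\mathcal C(\mathbf s;r)$ we have
$$A[K]=\coprod_{(p_w)}\bigotimes_wD_{|p_w|}.$$
Call a summand *special* if $K(p_w)\cong L$ and $a$ is internal to one of the $p_w$. The isomorphism must preserve listings, labels and the numbering of distinguished vertices, so it is unique.

In a special summand, (O2) shows that $b$ is internal to no $p_w$. The summand therefore has the form $C\otimes N^{\otimes n}$. On it, let $\rho$ be the action followed by $C\to\Theta$. On every other summand let $\rho$ be null.

A morphism $K\to K'$ sends a summand $(p_w)$ to a summand $(p'_{w'})$ with the same total graph. Edges internal to the $p_w$ remain internal to the $p'_{w'}$. So special summands go to special summands, and there are three cases to check.

- *Both summands are special.* Compatibility follows from the module axioms.
- *Neither is special.* Compatibility holds because $\mu$ commutes with augmentations.
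- *Only the target is special.* Then neither $a$ nor $b$ is internal to any $p_w$, so all $|p_w|=0$. The composite to $\Theta$ is $N^{\otimes n}\to N\to C\to\Theta$. This is null by the definition of $\Theta$.

Thus $\rho$ is defined on the colimit.

**Step 2: a section of $\rho$.** Consider the summand of $A[L]$ in which each normal vertex carries its own generator. Map $N$ into it by the identity in the factor of $t$ and by $\mathbb 1\to N$ in the other factors. This gives $\lambda\colon N\to O_A(\mathbf s;r)$.

The graph $L_a$ contains $t$ and has weight $1$. So the morphism $L\to L/a$ gives $\lambda=\sigma c$, where $\sigma\colon C\to O_A(\mathbf s;r)$ comes from a special summand. The composite $\rho\sigma$ is the canonical map $C\to\Theta$.

The graph $L_b$ contains $t$ and has weight $2$. So the morphism $L\to L/b$ gives $\lambda=\nu\varepsilon$, where $\nu\colon Z\to O_A(\mathbf s;r)$ comes from a non-special summand. The composite $\rho\nu$ is the base point of $\Theta$.

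Therefore $\sigma$ and $\nu$ define $\theta\colon\Theta\to O_A(\mathbf s;r)$ with $\rho\theta=\mathrm{id}$.

For $B$, the same construction gives two maps out of $Z$ that agree after composition with $\varepsilon$. They are equal, since $\varepsilon$ is a split epimorphism. So $O_f\circ\theta$ factors through $\Theta\to Z$.

**Step 3: conclusion.** By (E3), $O_A(\mathbf s;r)$ is a coproduct summand of $A'(r)$, naturally in $A$. The other summands map to $Z$ by the augmentations, and hence to $\Theta$. So $\rho$ extends to $A'(r)$.

If $f'(r)$ is invertible in the homotopy category, then
$$\mathrm{id}_\Theta=\rho\circ f'(r)^{-1}\circ f'(r)\circ\theta$$
factors there through $\Theta\to Z$. That map also has a section. It is therefore invertible in the homotopy category, and so it is a weak equivalence. ∎

*Proof of Theorem B.* Take $Z=0$ in case 1 and $Z=\mathbb 1$ in case 2. By Proposition 5.2, $f'$ is not a weak equivalence. It remains to show that $A$ and $B$ are $\Sigma$-cofibrant.

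The group $\operatorname{Aut}(s)$ permutes the summands of $A(s)$ and of $B(s)$, which are cofibrant. If $p$ is a tree, its stabilizer is trivial by Lemma 2.1. If $p$ is closed, the group itself is trivial. So it suffices that only trees and closed graphs contribute.

For $Z=0$, only graphs of weight at most $1$ contribute. These are trees or exceptional loops, because the ends of $a$ have different labels.

For $Z=\mathbb 1$ there is nothing to check if $\mathcal G$ consists of trees. For properads, apply Lemma 5.1 to the closed graph with two parallel edges $u\to v$. The generators $u,t,v$ are then bivalent. So every graph in $P$ with a leg is a path. ∎

*Proof of Corollary 2.* Theorem B covers properads. For PROPs, let $\Pi$ be the left adjoint of the forgetful functor from dg PROPs to dg properads. It freely adjoins horizontal products:
$$(\Pi A)(r)=\bigoplus_K\Big(\bigotimes_{w\in K}A(w)\Big)_{\operatorname{Aut}K}.$$
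Here $K$ runs over disjoint unions of corollas of total profile $r$, up to isomorphisms fixing the legs, and $\operatorname{Aut}K$ is the finite group of such automorphisms.

In characteristic zero $\Pi$ preserves quasi-isomorphisms, so $\Pi f$ is one. The functor $\Pi$ preserves coproducts and free objects, so $\Pi f'$ is a pushout of $\Pi f$ along a cofibration. It has $f'$ as an entrywise direct summand, so it is not a quasi-isomorphism. ∎

The failure for dg properads does not depend on unary or nullary operations. In the obstruction above, add an input leg to each of $u$, $t$ and the distinguished vertex, and an output leg to $v$. This is still an obstruction, since collapsing both $a$ and $b$ creates a directed cycle. With one colour and $C$ the usual cone on $\Bbbk$, the properads $A$ and $B$ are then finite-dimensional. They vanish in profiles with no input or no output, and they equal $\Bbbk$ in profile $(1;1)$.

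**Remark 5.3.** Take one colour. Let $\mathcal G$ consist of all closed graphs, the exceptional edge, and all corollas with repeatedly subdivided legs. This pasting scheme is closed under $G\mapsto G/e$. But for the closed graph with two parallel edges, $G_e\notin\mathcal G$. By Theorem B its rational dg props are not relatively left proper. So the condition on $G_e$ is needed in the theorem of [HRY17].

## 6. Proof of Theorem C

**Sufficiency in both parts.** Let $\mathcal G$ be shrinkable. For a nonempty test $\tau$, formula (3.1) gives
$$T_\tau(A)\cong\coprod_G(A[G]\times X_\tau)/\Gamma_G.$$
For $\Lambda\le\Gamma_G$ we have
$$A[G]^\Lambda\cong\prod_wA(w)^{\Lambda_w}.$$
Here $w$ runs over representatives of the $\Lambda$-orbits of normal vertices, and the stabilizer $\Lambda_w$ acts by permuting the flags at $w$. If $\mathcal G$ is rigid, every $\Lambda_w$ is trivial.

Suppose that $f$ is a genuine equivalence, or that $f$ is a weak equivalence and $\mathcal G$ is rigid. Then $f[G]\times X_\tau$ is a weak equivalence on all fixed-point sets. By the equivariant Whitehead theorem its realization is a $\Gamma_G$-homotopy equivalence, so it induces a weak equivalence on orbits. Thus $f$ is an $r$-equivalence for every $r$. Simplicial sets satisfy (H), so Lemma 4.1 applies.

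**Necessity of shrinkability.** Use Section 5 with $Z=\Delta^0$ and $C=\Delta^1$, so that $\Theta=S^1$. The map $f$ is the identity except on the summands of weight $1$, which are permuted freely. So it is a genuine equivalence. Its pushout $f'$ is not a weak equivalence, by Proposition 5.2.

**Necessity of rigidity.** This argument generalizes Dwyer's example [HRY16]. Let $\mathcal G$ be shrinkable. Suppose a graph in $\mathcal G$, of profile $r$, has a nontrivial symmetry $\gamma$ fixing all legs and some vertex. Passing to a power, assume that $\gamma$ has prime order.

Subdivide each internal edge moved by $\gamma$; there is at least one. Declare the moved vertices distinguished, and choose $\gamma$-invariant listings on them. This is possible because their orbits are free. Let $\mathbf s$ be the list of their profiles.

Let $G$ be the reduced graph constructed in Lemma 3.1. Its normal vertices are the components left after cutting out the distinguished vertices. So $\gamma$ acts on $G$ and fixes a normal vertex $w$. Take $\Sigma=\Sigma_{\mathbf s}$ in (3.1). Then the stabilizer $\Gamma\le\Gamma_G$ of $w$ is nontrivial.

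For $V\in\mathrm{sSet}^S$, form a prop $\operatorname{Sq}(V)$ from $FV$ as follows. Adjoin an absorbing point to each entry, and collapse to it all graphs having an internal edge. This is compatible with substitution, which never removes an internal edge of a substituted graph. The underlying equivariant object is $I\sqcup V\sqcup *$, where $I$ is the initial prop.

Let $J(s)$ be the nerve of the slice groupoid $S/s$. It is contractible, with a free action of $\operatorname{Aut}(s)$. So
$$f\colon A=\operatorname{Sq}(\{0,1\}\times J)\longrightarrow B=\operatorname{Sq}(\{0,1\})$$
is a weak equivalence.

Freely adjoin one generator for each distinct profile in $\mathbf s$. By (E3) and (3.1), the $r$-entry of the resulting pushout of $f$ has the summand
$$A[G]/\Gamma_G\to B[G]/\Gamma_G,$$
whose target is discrete. Consider the component of the source in which $w$ has label $1$ and all other normal vertices have label $0$. It is
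$$\Big(\prod_{v\text{ normal}}J(v)\Big)\Big/\Gamma.$$

By Lemma 2.1, each nontrivial element of $\Gamma$ fixes a vertex at which it moves a flag. That vertex is normal, because the listings of distinguished vertices are preserved. So $\Gamma$ acts freely on the product, and the component has fundamental group $\Gamma\ne1$. The pushout of $f$ is therefore not a weak equivalence. ∎
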